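# Short proofs of the Fenucci–Gronchi theorems on symmetric constellations of satellites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fenucci and Gronchi studied symmetric systems of satellites around a heavy central body. They proved a Γ-convergence theorem for the action as the central mass grows, and applied it to collision-free minimizers with Platonic symmetry. We give short, self-contained proofs of the Γ-convergence theorem and of the Platonic theorems. Collisions are excluded without blow-up, Marchal's lemma, or a uniqueness theorem for collision orbits. We also identify the Γ-limit at loops through the origin and prove their conjecture on the shape of its minimizers.

## 1. Results

Let $G\subset O(3)$ be a finite group of order $N\ge2$. The satellites are at the points $Rv(t)$, $R\in G$, and the central body is at the origin. By scaling, take the period to be $1$, and put $H=H^1(\mathbb R/\mathbb Z,\mathbb R^3)$. For $\alpha\ge1$ let
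$$\Delta=\{x: Rx=x\text{ for some }R\in G\setminus\{I\}\},\qquad P(x)=\tfrac12\sum_{R\ne I}|Rx-x|^{-\alpha}.$$

### The Γ-limit

Let $K\subset H$ be a nonempty set of loops avoiding $\Delta$, such that
$$\max|v|\le c_K\operatorname{diam}v(\mathbb R)\qquad(v\in K).\tag{1}$$
Let $\overline K$ be its closure in $H$. Let $X$ be its closure in $L^2$, with the $L^2$ topology. For $\varepsilon\ge0$, the inverse of the central mass, define
$$A_\varepsilon(v)=\int_0^1\Big(\tfrac12|\dot v|^2+|v|^{-\alpha}+\varepsilon P(v)\Big)dt\quad\text{on }\overline K,\qquad A_\varepsilon=+\infty\quad\text{on }X\setminus\overline K.$$
The last term is omitted when $\varepsilon=0$, so $A_0$ is the Kepler action. Put $\tilde A=\inf_{\varepsilon>0}A_\varepsilon$, and let $B$ be the lower semicontinuous envelope of $\tilde A$.

**Theorem 1** ([FG, Theorem 3.1]).

1. $A_\varepsilon$ Γ-converges to $B$ as $\varepsilon\to0$.
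2. $A_0\le B$ on $\overline K$, with equality at loops avoiding the origin. If $\overline K$ is weakly sequentially closed in $H$, then $A_0\le B$ on all of $X$.
3. A minimizer of $A_0$ that avoids the origin minimizes $B$.
4. For each $\varepsilon_0$, the functionals $A_\varepsilon$, $0<\varepsilon\le\varepsilon_0$, are equi-coercive: their infima can all be taken over one compact set.

Weak closedness is used tacitly in [FG], and Section 2 shows that it cannot be omitted. The next theorem proves it for all the sets to which [FG] applies Theorem 1.

Let $W\supset G$ be a finite reflection group fixing no nonzero vector. Impose finitely many symmetries $v(t_0\pm t)=Rv(t)$ with $R\in W$. Call $K$ a *homotopy cone* if it consists of the $H^1$ loops in a union of homotopy classes of symmetric loops in $\mathbb R^3\setminus\Delta$. The Hip-Hop, Klein and Platonic sets of [FG] are of this kind. For them, $W$ is respectively a prism group, the group of sign changes, and the full group of the polyhedron.

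**Theorem 2.** If $K$ is a homotopy cone, then $\overline K$ is weakly sequentially closed and $B=A_0$ everywhere.

### Platonic constellations

Now let $1\le\alpha<2$. Let $G$ be the tetrahedral, octahedral or icosahedral rotation group, and $W$ the full group of the polyhedron. The mirrors of $W$ cut the unit sphere into triangles, whose vertices are called *poles*. The set $\Delta$ consists of the rays through the poles. At a pole $p$ of order $o_p$, exactly $2o_p$ triangles meet.

A *Platonic cone* $K\neq\emptyset$ consists of the loops in a nontrivial free homotopy class of $\mathbb R^3\setminus\Delta$ that satisfy $v(t+1/M)=R_0v(t)$, for a fixed integer $M\ge1$ and $R_0\in G$. The class is coded by a periodic sequence $(\tau_i)$ of adjacent triangles with $\tau_{i+1}\ne\tau_{i-1}$. A *fan at $p$* is a maximal string of consecutive $\tau_i$ containing $p$. Put $n=\lfloor1/(2-\alpha)\rfloor$. As in [FG]:

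- $K$ is *$\alpha$-simple* if every fan at every pole $p$ has at most $2no_p$ triangles.
- $K$ is *tied* (to two coboundary axes) if some $\tau_i$ has two poles $p_1,p_2$ such that the sequence is a union of strings, each consisting of a multiple of $2o_p$ triangles around a pole $p\in\{p_1,p_2\}$.

To allow every central mass, including zero, we use the action
$$A(v)=\int_0^1\big(\tfrac12|\dot v|^2+U(v)\big)dt,\qquad U=m|x|^{-\alpha}+\varepsilon P,\quad m\ge0,\ \varepsilon>0.$$

**Theorem 3** ([FG, Theorem 6.1]). Let $K$ be $\alpha$-simple and not tied. A minimizer of $A$ on $\overline K$ that avoids the origin also avoids $\Delta$.

For the three groups in turn, let $\Pi$ be the cuboctahedron, rhombicuboctahedron or rhombicosidodecahedron whose vertices form a $G$-orbit, and let $\kappa=2,\ 2.9,\ 4$. Put $\Phi=\max\{2\pi,4/(2-\alpha)\}$. Let $\Lambda$ be the infimum of the lengths of $u/|u|$ for $u\in K$.

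**Theorem 4.** Let $K$ be a Platonic cone.

(a) Suppose $K$ is $\alpha$-simple, is not tied, and contains a loop running at constant speed along $k$ edges of $\Pi$, where
$$3k\le\kappa^{1/\alpha}M\Phi.\tag{2}$$
Then $A$ has minimizers on $\overline K$. All of them are collision-free periodic solutions of the $(1+N)$-body problem.

(b) Suppose (1) holds and $\Lambda<2\pi M$, as is the case in (a) when $\alpha=1$. Then every minimizer of $A_0=B$ has constant radius, constant speed and total angle $\Lambda$. It consists of finitely many circular arcs centred at the origin and joined on rotation axes. Every sequence of minimizers of $A_\varepsilon$, with $\varepsilon\to0$, has a subsequence converging in $H$ to such a loop.

Theorems 6.2 and 6.3 of [FG] concern the nineteen $\alpha$-simple, untied classes in their Table 2. All nineteen satisfy (2):

- For $\alpha=1$, they have $k/M\le4,\ 6,\ 8$ for the three groups, while $2\pi\kappa/3>4.1,\ 6.07,\ 8.3$.
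- For $\alpha>1$, they have $(2-\alpha)k/M\le1.26$ (tetrahedral) or $\le2$ (octahedral), while $\frac43\sqrt\kappa>1.8$ or $2.2$ respectively.

So Theorem 4 contains both theorems. We read their Theorem 6.3 as it is proved there: convergence is along subsequences, and the axes met are those realizing the least total angle.

### Previous work and what is new

The only earlier proofs I know are those of [FG], which build on Fusco, Gronchi and Negrini [FGN]. Later work constructs other Platonic constellations by computer-assisted continuation [CGL], and classifies planar Kepler minimizers [F], extending Gordon [G] and Venturelli [V]. The recent collision arguments in [F] and [CY] still use blow-up.

| Step | In [FG] | Here |
|---|---|---|
| Semicontinuity in Theorem 1 | Weak compactness, Ascoli–Arzelà and Fatou | Fatou's lemma, twice |
| Removing a collision | Blow-up [FT], a collision-angle analysis, and constrained Marchal lemmas [FGN, BTV] | Replacing a corner by a chord |
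| Borderline collisions | Uniqueness of ejection orbits, by a contraction argument for a singular four-dimensional system | One inequality for the angular momentum |
| Total collisions | The least action of a collision loop [RT], and numerical comparisons for each class | Wirtinger's and Jensen's inequalities, and one sum for each group |
| Limit shape | Matching Kepler arcs, for $\alpha=1$ | The same Wirtinger inequality, for all $\alpha\in[1,2)$ |

Theorem 2 and criterion (2) are new. So is Theorem 4(b) for $\alpha>1$, which proves Conjecture 6.1 of [FG].

Several ideas are borrowed. Part 1 of Theorem 1 is the standard argument for monotone families [Br]. Reflecting loops into a sequence of chambers comes from [FGN]. Viewing a collision as the tip of a cone, where a corner can be cut, comes from Bolotin–Kozlov [BK] and Montgomery [Mo]. Lemma 5 extends Gordon's inequality [G], using the Levi-Civita substitution in the action as in [BOV]. None of their results is assumed below.

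## 2. Proof of Theorem 1

*Part 1.* The liminf inequality holds because $A_\varepsilon\ge B$ and $B$ is lower semicontinuous. Let $\varepsilon_j\to0$ and $B(v)<\infty$. Choose $v_i\to v$ with $\tilde A(v_i)\to B(v)$. For each $i$ we have $A_{\varepsilon_j}(v_i)\to\tilde A(v_i)$. Hence $v_{i(j)}$ is a recovery sequence if $i(j)\to\infty$ slowly enough.

*Part 2.* In terms of Fourier coefficients, the Kepler action on all of $L^2$ is
$$F(v)=2\pi^2\sum_l l^2|\hat v_l|^2+\int_0^1|v|^{-\alpha}dt.$$
Both terms are lower semicontinuous by Fatou's lemma. Since $F\le\tilde A$, we get $F\le B$, and $F=A_0$ on $\overline K$.

If $v\in\overline K$ avoids the origin, then $F$ is $H^1$-continuous at $v$. Since $F=\tilde A$ on $K$, this gives $B(v)\le F(v)$.

If $B(v)<\infty$, then $v$ is the $L^2$ limit of an $H^1$-bounded sequence in $\overline K$. So weak closedness gives $B=+\infty$ outside $\overline K$.

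*Part 3.* The constant $\min A_0$ lies below $\tilde A$, hence below $B$. By part 2, $B$ takes this value at the given minimizer.

*Part 4.* Fix $v_0\in K$. Each infimum may be taken over $\{A_0\le A_{\varepsilon_0}(v_0)\}$. By (1) this set is bounded in $H$, so its $L^2$ closure is compact. ∎

**Remark.** Let $v_0$ be a nonconstant loop avoiding $\Delta$, and let $K=\{v:r<\|v-v_0\|_H<2r\}$ with $r$ small. This set is open, connected and collision-free, and satisfies (1), as [FG] requires. But $v_0$ is a weak limit of loops of $K$ with bounded action, so $B(v_0)<\infty=A_0(v_0)$. Thus the last assertion of part 2 needs a closedness hypothesis.

## 3. Proof of Theorem 2

**Closedness.** The mirrors of $W$ cut $\mathbb R^3$ into simplicial cones, the *chambers*. Let $p$ range over the unit vectors on their edges. Write $x=\sum_p\lambda_p(x)p$, where $\lambda_p\ge0$ and the $p$ with $\lambda_p(x)>0$ span the open face containing $x$. The functions $\lambda_p$ are Lipschitz and are permuted by $W$. An element of $W$ fixing a point fixes its face, so $\Delta$ is a union of faces.

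Let $v$ be a weak limit of a sequence in $\overline K$. Then $v$ is a uniform limit of loops in $K$. Given $\delta>0$, choose $u\in K$ with $|\lambda_p(u)-\lambda_p(v)|\le\delta$ for all $p$ and $t$. For $\eta>0$ put
$$w=\sum_p\big(\lambda_p(v)-\delta\big)_+\,p+\eta u.$$
The coefficient of $p$ in $w(t)$ is positive exactly when $\lambda_p(u(t))$ is. So $w(t)$ and $u(t)$ lie in the same open face, the straight homotopy between them avoids $\Delta$, and $w\in K$. Letting $\eta\to0$ and then $\delta\to0$ gives $w\to v$ in $H$. Hence $v\in\overline K$.

**The identity $B=A_0$.** By Theorem 1, it remains to prove $B(v)\le A_0(v)$ when $A_0(v)<\infty$. The idea is to turn only while very close to the origin.

Put $\rho=|v|$ and take $0<\eta<\delta<\max\rho$. Let $Z$ be the union of the finitely many components of $\{\rho<\delta\}$ that contain a zero of $\rho$. On each such component $(a,b)$, set
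$$E=\{t\in(a,b):\rho(t)<\eta\},\qquad \chi(t)=a+(b-a)\frac{|E\cap(a,t)|}{|E|}.$$
Outside $Z$, set $\chi(t)=t$. Take $u\in K$ and put
$$\omega=u/|u|,\qquad w=\max(\rho,\eta)\,\omega\circ\chi.$$
This respects the symmetries and the homotopy class of $u$, so $w\in K$.

Cauchy–Schwarz gives $\eta^2\le|E|\int_E\dot\rho^2$. The angular part of $\int_a^b|\dot w|^2$ is therefore at most
$$\eta^2\,\frac{b-a}{|E|}\,\|\dot\omega\|_2^2\le\|\dot\omega\|_2^2\int_E\dot\rho^2.$$
This tends to $0$ with $\eta$, because $\rho>0$ almost everywhere. Thus
$$\limsup_{\eta\to0}A_0(w)\le\int_0^1\big(\tfrac12\dot\rho^2+\rho^{-\alpha}\big)+\tfrac12\int_{Z^c}\rho^2|\dot\omega|^2.$$
Now let $u\to v$ in $H$. Since $\rho$ is bounded away from zero on $Z^c$, the right side has a limit at most $A_0(v)$, and $\|w-v\|_\infty\le2\delta+o(1)$. Letting $\delta\to0$ gives $B(v)\le A_0(v)$. ∎

## 4. Proof of Theorem 3

Let $u$ be a minimizer that avoids the origin but meets $\Delta$. Choose $u_j\in K$ with $u_j\to u$ in $H$. We show that $K$ is tied. Every local modification below is repeated according to the symmetry $t\mapsto t+1/M$. Put $\beta=1-\alpha/2$, so that $2\pi n\le\pi/\beta$.

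### Step 1. Folding

The universal cover of $\mathbb R^3\setminus\Delta$ is tiled by lifts of the closed chambers with their edges removed. Each tile has three walls, and the adjacency graph of the tiles is a tree.

A lift of $u_j$ satisfies $\tilde u_j(t+1/M)=g\tilde u_j(t)$, where $g$ is a lift of $R_0$. The nontrivial deck transformation $g^M$ translates the tree along a unique line. The tiles of this line lie over $(\tau_i)$. Call their union the *strip*. It is preserved by $g$, because $g$ commutes with $g^M$.

Map each tile onto the nearest tile of the strip, using the element of $W$ that matches their chambers. These maps agree on common walls and commute with $g$. They turn $u_j$ into a loop $u_j^*\in K$ whose lift stays in the strip, with $u_j^*(t)\in Wu_j(t)$ and $|\dot u_j^*|=|\dot u_j|$ almost everywhere.

A subsequence of $u_j^*$ converges weakly and uniformly to a loop $u^*$ with $u^*(t)\in Wu(t)$. On each set $\{u^*=Ru\}$ we have $\dot u^*=R\dot u$ almost everywhere. So $u^*$ has the same norm, action and collision times as $u$. The norms converge, so the convergence is strong and $u^*\in\overline K$.

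We may therefore assume that **the lift of each $u_j$ stays in the strip**.

### Step 2. Collisions are isolated

Variations supported away from collisions preserve $\overline K$, and so do reparametrizations of time, as one sees by applying them to the $u_j$. Hence $\ddot u=\nabla U(u)$ away from collisions, and $\frac12|\dot u|^2-U(u)$ equals a single constant almost everywhere.

Suppose $u(0)$ lies on the ray through a pole $p$. Take a small ball $D$ centred at $u(0)$ that meets only chambers containing $p$. Use coordinates $y=re^{i\theta}$ across the axis and $z$ along it. In $D$,
$$U=cr^{-\alpha}+V,$$
where $c>0$ and $V$ is smooth and invariant under the reflections fixing $p$.

Small variations of $z$ near $t=0$ also preserve $\overline K$. So $\ddot z=V_z$ holds across collisions, and $\dot z$ is bounded. At noncollision times near $0$ we obtain
$$\tfrac12|\dot y|^2=cr^{-\alpha}+O(1),\qquad \frac{d^2}{dt^2}\frac{r^2}{2}=(2-\alpha)cr^{-\alpha}+O(1)>0.\tag{3}$$
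The collision times form a closed null set, and a positive convex function cannot vanish at both ends of an interval. So the collision is isolated. Moreover, for some $\eta>0$, $r$ decreases on $[-\eta,0]$ and increases on $[0,\eta]$.

### Step 3. Angular momentum

Let $d(\theta)$ be the distance from $\theta$ to the nearest angle of a mirror through $p$. By symmetry $\nabla_yV=0$ on the axis, so $V_{\theta\theta}=O(r^2)$. Also $V_\theta=0$ on the mirrors. Hence $|V_\theta|\le Cr^2d(\theta)$.

The angular momentum $J=r^2\dot\theta$ satisfies $\dot J=V_\theta$. By (3), $J=O(r^\beta)\to0$ at the collision. Since $r$ increases on $(0,\eta]$,
$$|\dot\theta(t)|\le\frac{C}{r(t)^2}\int_0^tr^2d(\theta)\le C\int_0^td(\theta).\tag{4}$$
Thus $\theta$ has a limit $\theta_+$ as $t\downarrow0$.

If $\theta_+$ is a mirror angle, then (4) gives $\sup_{(0,t]}d(\theta)\le Ct^2\sup_{(0,t]}d(\theta)$. So **$u$ lies in that mirror for small $t>0$**. It stays there until the next collision, because mirrors are invariant under the equation of motion. The same statements hold for $t<0$, with a limit $\theta_-$.

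### Step 4. Cutting the corner

Shrink $\eta$ so that $u_j([-\eta,\eta])\subset D$ for large $j$. During this time the lift of $u_j$ stays in one fan at $p$. So $u_j$ has a continuous angle $\theta_j$ with values in the closed interval $\Theta$ swept by that fan. The ends of $\Theta$ are mirror angles.

Along a subsequence, $\Theta$ is fixed and $\theta_j$ converges for $0<|t|\le\eta$ to a continuous angle $\theta$ of $u$. With this choice of $\theta$, $\alpha$-simplicity gives
$$|\theta_+-\theta_-|\le|\Theta|\le2\pi n\le\pi/\beta.\tag{5}$$

*We claim that equality holds throughout.* Suppose instead that $\beta|\theta_+-\theta_-|<\pi$. For small $\delta$, let $a<0<b$ be the nearby times at which $r=\delta$. On $[a,b]$ put
$$w=r^\beta e^{i\beta\theta},\qquad ds=r^{-\alpha}dt,\qquad S=\int_a^br^{-\alpha}dt.$$
Then $b-a\le\delta^\alpha S$, and the singular part of the action becomes that of a free particle:
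$$\int_a^b\big(\tfrac12|\dot y|^2+cr^{-\alpha}\big)dt=\mathcal E+cS,\qquad \mathcal E=\frac1{2\beta^2}\int_0^S|w_s|^2ds.$$
By (3), $\mathcal E=cS+O(\delta^\alpha S)$.

The curve $w$ passes through $0$, so its length is at least $2\delta^\beta$. The chord joining its ends has length at most $2\sigma\delta^\beta$, where $\sigma<1$ is independent of small $\delta$. Replace $w$ by this chord, traversed uniformly for $0\le s\le S$. By Cauchy–Schwarz, the new value of $\mathcal E$ is at most $\sigma^2\mathcal E$.

Return to the original variables by $y=w^{1/\beta}$, using the continuous branch, and $dt=|y|^\alpha ds$. The new arc joins $y(a)$ to $y(b)$ and sweeps the angle $\theta(b)-\theta(a)$. On the chord,
$$\sqrt{1-\sigma^2}\,\delta^\beta\le|w|\le\delta^\beta,$$
so the duration of the new arc is comparable to $\delta^\alpha S$. Let $z$ vary affinely in time from $z(a)$ to $z(b)$. Its speed is then bounded.

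On both the old and the new arc, the terms $\frac12\dot z^2+V$ contribute $O(\delta^\alpha S)$. Restoring the period by a linear change of time also costs $O(\delta^\alpha S)$. The action therefore changes by at most
$$-M(1-\sigma^2)cS+O(\delta^\alpha S),$$
which is negative for small $\delta$.

The new loop lies in $\overline K$. To see this, splice the same arc into $u_j$, adding an affine correction that matches the ends and tends to zero. The inserted and removed arcs sweep angles that agree modulo $2\pi$, and both angles tend to $\theta(b)-\theta(a)$. For large $j$ the angles are equal, so the two arcs are homotopic in $D\setminus\Delta$. This contradicts minimality and proves the claim.

### Step 5. Equality forces $K$ to be tied

There are finitely many collisions per period, so one subsequence serves for all of them. At each collision, equality in (5) says that the fan has exactly $2no_p$ triangles and that $\theta_\pm$ are the two ends of $\Theta$.

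By Step 3, $u$ lies in a wall between consecutive collisions. Since $\theta_+\equiv\theta_-\pmod{2\pi}$, it is always the same wall $Y$. Let $p_1,p_2$ be the poles bounding $Y$.

At time $\eta$ after a collision, the lift of $u_j$ is in an end tile of the fan, near its outer wall, which lies over $Y$. The fan is maximal, so no other tile of the strip is attached along that wall. Until the next collision window, $u_j$ stays near a compact part of $Y$ and meets no other wall. So its lift stays in this tile.

Thus, for large $j$, the lift never leaves the fans belonging to the collisions. But it crosses every tile of the strip. Hence $(\tau_i)$ is a union of strings of $2no_p$ triangles around poles $p\in\{p_1,p_2\}$, and their end triangles contain both poles. So $K$ is tied. ∎

## 5. Proof of Theorem 4

By homogeneity, $\min_{\lambda>0}A(\lambda v)$ is a fixed increasing function of
$$Q(v)=\|\dot v\|_2\Big(\int_0^1U(v)\Big)^{1/\alpha}.$$
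Since $\overline K$ is invariant under dilations, minimizers of $A$ minimize $Q$. Likewise, minimizers of $A_0$ minimize $Q_0(v)=\|\dot v\|_2\,\|1/|v|\|_\alpha$.

**Lemma 5.** Let $v\in\overline K$ have finite Kepler action.

- If $v$ meets the origin, then $Q_0(v)\ge M\Phi$.
- Otherwise $Q_0(v)\ge\min\{L,2\pi M\}$, where $L$ is the length of $v/|v|$. If $0<L<2\pi M$, equality forces $|v|$ and $|\dot v|$ to be constant.

*Proof.* Put $\rho=|v|$, $ds=dt/\rho$ and $S=\int_0^1dt/\rho$. Then $S\le\|1/\rho\|_\alpha$. We use Wirtinger's inequality in the form
$$\int_0^l|w_s|^2\ge(\pi/l)^2\int_0^l|w|^2\qquad\text{if }w(l)=-w(0).$$
We apply it on each of the $M$ subperiods, where $l=S/M$.

Suppose $\rho>0$ and $L>0$; the case $L=0$ is trivial. Let $\psi(t)$ be the arclength of $v/|v|$, so that $|\dot v|^2=\dot\rho^2+\rho^2\dot\psi^2$. Take $w=\sqrt\rho\,e^{i\pi M\psi/L}$. Since $|w|^2ds=dt$, we obtain
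$$\int_0^1\dot\rho^2+\Big(\frac{2\pi M}{L}\Big)^2\int_0^1\rho^2\dot\psi^2\ \ge\ \Big(\frac{2\pi M}{S}\Big)^2.$$
If $L\ge2\pi M$, this gives $S\|\dot v\|_2\ge2\pi M$. If $L<2\pi M$, multiplying by $(L/2\pi M)^2$ gives $S\|\dot v\|_2\ge L$, strictly unless $\rho$ is constant. For constant $\rho$ we have $Q_0=\|\dot\psi\|_2$, which equals $L$ only if $\dot\psi$ is constant.

If $\rho$ vanishes, start the subperiods at a zero and take $w=\sqrt\rho$. This gives $S\|\dot\rho\|_2\ge2\pi M$. Also, with $\beta=1-\alpha/2$,
$$\|\dot\rho\|_2\,\|1/\rho\|_\alpha^{\alpha/2}\ge\int_0^1|\dot\rho|\rho^{-\alpha/2}\ge\frac{2M}\beta(\max\rho)^\beta\ge\frac{2M}\beta\|1/\rho\|_\alpha^{-\beta}.$$
Hence $Q_0(v)\ge4M/(2-\alpha)$. ∎

**Lemma 6.** Scale $\Pi$ to have edges of length $2$. On each edge, $|x|>2\kappa/3$ and the mean of $P$ is at most $(N-1)/(2\kappa)$.

*Proof.* Let $d_a(x)$ be the distance from $x$ to a rotation axis $a$, of order $o$. Then
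$$\sum_{R\ne I}\frac1{|Rx-x|}=\sum_a\frac{c_o}{d_a(x)},\qquad c_o=\sum_{j=1}^{o-1}\frac1{2\sin(j\pi/o)}.$$
Here $c_2=0.5$, $c_3<1.155$, $c_4<1.915$ and $c_5<2.753$.

Let $\phi$ be the golden ratio. Up to signs and cyclic permutations of coordinates, the axes have the following directions, with their orders as subscripts.

- Tetrahedral: $(1,0,0)_2$, $(1,1,1)_3$.
- Octahedral: $(1,1,0)_2$, $(1,1,1)_3$, $(1,0,0)_4$.
- Icosahedral: $(1,0,0)_2$, $(1,\phi^{-1},\phi)_2$, $(1,1,1)_3$, $(\phi^{-1},0,\phi)_3$, $(0,1,\phi)_5$.

The table lists lower bounds for $d_a(q)^2$ at a vertex $q$. It also gives the resulting upper bound for $\Sigma=\sum_ac_o\operatorname{artanh}(1/d_a(q))$.

| $N$ | $q$ | order 2 | order 3 | order 4 or 5 | $\Sigma<$ |
|---|---|---|---|---|---|
| 12 | $(\sqrt2,\sqrt2,0)$ | 2, 2, 4 | 4/3, 4/3, 4, 4 | none | 5.47 |
| 24 | $(1,1,1+\sqrt2)$ | 2, 2, 5.8, 6.8, 6.8, 7.8 | 4/3, 5.8, 5.8, 7.7 | 2, 6.8, 6.8 | 7.91 |
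| 60 | $(1,1,\phi^3)$ | 2, 2, 6 (×3), 13 (×10) | 4/3, 6, 6, 13 (×7) | 2.8, 10 (×5) | 14.2 |

In each case $\Sigma<(N-1)/\kappa$.

Parametrize an edge $[q,q']$ by arclength $s\in[-1,1]$. Along it, $|x|^2\ge|q|^2-1>(2\kappa/3)^2$. The function $d_a^2$ is quadratic in $s$ with leading coefficient at most $1$, so
$$d_a(x)^2\ge\tfrac{1-s}2\,d_a(q)^2+\tfrac{1+s}2\,d_a(q')^2-1+s^2.$$
The vertices $q$ and $q'$ have the same lists of distances. Convexity of $t^{-1/2}$ therefore gives
$$\sum_a\frac{c_o}{d_a(x)}\le\sum_a\frac{c_o}{\sqrt{d_a(q)^2-1+s^2}},$$
and the mean of the right side is $\Sigma$.

The same bound on $d_a^2$, with the table, gives $|Rx-x|\ge2\sin(\pi/o)\,d_a(x)\ge1$ for each rotation $R\neq I$ about $a$. Hence $2P(x)\le\sum_{R\ne I}|Rx-x|^{-1}$, and the lemma follows. ∎

**Proof of (a).** A loop whose diameter is small compared with $\max|v|$ lies in a ball meeting only the chambers at one pole. Its class is then trivial or is coded by one infinite fan. So $\alpha$-simplicity implies (1). Minimizing sequences are therefore bounded in $H$. The set $\overline K$ is weakly sequentially closed by Theorem 2, and $A$ is lower semicontinuous by Fatou's lemma, so minimizers exist.

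Put $\mu=m+\frac{\varepsilon(N-1)}2(2/3)^\alpha$. Since $\sum_{R\in G}R=0$, the mean of $|Rx-x|^2$ over $R\ne I$ is
$$\frac{2N}{N-1}|x|^2<\frac94|x|^2.$$
Jensen's inequality gives $U(x)>\mu|x|^{-\alpha}$. By Lemma 5, any loop of finite action through the origin has
$$Q^\alpha>\mu(M\Phi)^\alpha.$$
The polygonal loop has speed $2k$. By Lemma 6 it has $\int U\le(3/2)^\alpha\mu/\kappa$, so for this loop
$$Q^\alpha\le\mu(3k)^\alpha/\kappa.$$
By (2), minimizers avoid the origin. By Theorem 3, they avoid $\Delta$.

They therefore solve $\ddot v=\nabla U(v)$. This is Newton's equation for bodies of mass $\varepsilon$ at the points $Rv$ and a body of mass $m$ at the origin. The forces on the central body cancel because $\sum R=0$. ∎

**Proof of (b).** In the setting of (a) with $\alpha=1$, Lemma 6 shows that the radial projection of the polygon has length less than $3k/\kappa\le2\pi M$. So the hypotheses of (b) hold there.

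In general, (1) gives $\Lambda>0$. For $u\in K$, the constant-speed parametrization of $u/|u|$ lies in $K$, and its value of $Q_0$ is its length. So a minimizer $v$ of $A_0$ has $Q_0(v)\le\Lambda<2\pi M$. By Lemma 5 it avoids the origin. Approximating $v$ in $H$ by loops of $K$ shows that $L\ge\Lambda$. Thus
$$\min\{L,2\pi M\}\le Q_0(v)\le\Lambda\le L.$$
Hence $Q_0(v)=L=\Lambda$, and $v$ has constant radius and constant nonzero speed.

Away from $\Delta$, $v$ solves Kepler's equation, so it follows great circles of its sphere. That sphere meets $\Delta$ in finitely many points. The arcs between such points have lengths bounded below, so there are finitely many arcs. If $K$ contains no loop in a plane through the origin, then $v$ must meet the axes.

Finally, let $v_j$ minimize $A_{\varepsilon_j}$, where $\varepsilon_j\to0$. By (1), a subsequence converges weakly and uniformly to some $v\in\overline K$. Theorems 1 and 2 give
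$$A_0(v)\le\liminf A_0(v_j)\le\limsup A_{\varepsilon_j}(v_j)\le\inf A_0.$$
So $v$ minimizes $A_0$, and $A_0(v_j)\to A_0(v)$. Both terms of $A_0$ are lower semicontinuous, so the kinetic terms converge. Hence $v_j\to v$ in $H$. ∎
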